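\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{K-theoretic J-functions of type A flag varieties via based maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $q$-hypergeometric formula for the K-theoretic
J-function of a partial flag variety of type A. At a torus-fixed flag, each
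coefficient of the J-function is the Euler characteristic of the total space of
a rank two vector bundle over a space of stable maps. This total space and the
based hyperquot scheme contain the same space of based maps, and the same
one-parameter families converge in both. The formula then follows from a single
localization at isolated fixed points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and preliminaries}

The K-theoretic J-function of Givental and Lee \cite{GL} collects the genus zero
one-point invariants of quantum K-theory. The main theorem of Taipale
\cite[Theorem 2]{Ta} expresses it, for every partial flag variety of type A, as a
$q$-hypergeometric series. The formula printed there has an extra sign and a
transposed pair of indices, and is false without these two corrections (see
section \ref{sec:printed}). The correct formula follows from the work of Wen
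\cite{We} and appears in \cite[Corollary 1]{Ya}. We prove it below as
Theorem \ref{thm:main}, for all flag types and degrees, and equivariantly.

Earlier proofs are of two kinds. Taipale and Wen, following Bertram,
Ciocan-Fontanine and Kim \cite{BCK1,BCK2}, map both the graph space and a Quot
scheme to a quasimap space, built from the Pl\"ucker embedding. This relies on
Givental's theorem that collapsing the bubbles of a stable map defines a morphism
\cite{Gi}. They then compare residues in the three spaces, return from the
ambient space to the flag variety, and push forward from fixed loci of positive
dimension. Givental and Yan \cite{GY}, for Grassmannians, and Yan \cite{Ya}, in
general, instead verify a recursion for the poles in $q$, using an abelian
quotient and the permutation-equivariant theory of a point. Their method also
determines the big J-function, which we do not consider.

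The proof given here uses no graph space, quasimap space, collapsing morphism,
Pl\"ucker embedding, Gysin formula or recursion, and no localization on a stack.
The defining factor $1/(1-q)(1-qL)$ is the character of the symmetric algebra of
a rank two bundle, and a general point of the dual bundle is just a parametrized
rational curve (Lemma \ref{lem:bundle}). To compare this bundle with the
hyperquot scheme we construct no map. We check only that the same families of
curves have limits in both (Lemma \ref{lem:limits}). Each term of the formula is
then the contribution of one fixed point, or zero.

Several ingredients are borrowed. Birational invariance of Euler characteristics
was applied to this subject by Givental and Lee \cite[\S 1]{GL}. The
interpretation of the J-function through based maps is that of Braverman
\cite{Br} and Braverman--Finkelberg \cite{BF1,BF2}. Their treatment of complete
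flags, where the comparison passes through the space of based quasimaps, is the
closest precedent. The fixed points and weights of hyperquot schemes are well
known \cite{Ch,GL,BF1,BFFR}, and we rederive what we need. The simplification
lies in Lemmas \ref{lem:bundle} and \ref{lem:limits}. The standard results that
we quote are labelled (A)--(D) below.

\subsection{The J-function}

We work over $\C$. Let $V=\C^n$ and $0<m_1<\dots<m_\ell<m_{\ell+1}=n$. Let $X$ be
the variety of flags in $V$ with dimensions $m_i$, and let
$S_1\subset\dots\subset S_{\ell+1}=V\otimes\OO_X$ be the tautological bundles.
The diagonal torus $T$ acts on the basis vector $e_k$ with character
$\Lambda_k$. The degree of a curve in $X$ is
$d=(d_1,\dots,d_\ell)\in\Z_{\ge0}^\ell$, where $d_i$ is the degree of $S_i^\vee$
on it.

\begin{itemize}
\item[(A)] For $d\neq0$, the stack $\Mbar_{0,1}(X,d)$ of one-pointed genus zero
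stable maps is a smooth, proper, irreducible Deligne--Mumford stack with
projective coarse space. The maps with smooth domain form a dense open substack
\cite{BM,FP,KP}.
\end{itemize}

Let $\ev$ be evaluation at the marked point and $L$ the cotangent line there. The
J-function is $J=\sum_d Q^dJ_d$, where $J_0=1$ and
\begin{equation}\label{eq:J}
J_d=\ev_*\frac{1}{(1-q)(1-qL)}\in K_T(X)[[q]]\qquad(d\ne0).
\end{equation}
This is the definition in \cite[\S 2.2]{GL}. It is also the definition in
\cite{Ta}, where the denominator is described as $\lambda_{-1}$ of the conormal
bundle of $\Mbar_{0,1}(X,d)$ in the graph space. Forgetting the action of $T$
sets all $\Lambda_k=1$.

\subsection{The hyperquot scheme}

The hyperquot scheme $HQ_d$ parametrizes flags of subsheaves
\[
E_1\subset\dots\subset E_\ell\subset E_{\ell+1}=V\otimes\OO_{\PP^1},
\]
where $E_i$ has rank $m_i$ and degree $-d_i$. In families, the quotients
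$F_i=E_{\ell+1}/E_i$ are required to be flat. The open set where all $F_i$ are
locally free is the space of maps $\PP^1\to X$ of degree $d$. The next statement
is due to Kim and Ciocan-Fontanine; see \cite[Theorem 2 and Proposition 1]{Ch}.

\begin{itemize}
\item[(B)] $HQ_d$ is a smooth irreducible projective variety. At a point
$h=(E_i)$ there is a natural exact sequence
\[
0\to T_hHQ_d\to\bigoplus_{i=1}^{\ell}\Hom(E_i,F_i)\to
\bigoplus_{i=1}^{\ell-1}\Hom(E_i,F_{i+1})\to0 .
\]
\end{itemize}

The bundle $E_i^\vee$ is generically generated by global sections, so
$H^1(E_i^\vee)=0$. Hence $H^1(E_i^\vee\otimes F_k)=0$ for all $k$, and (B) gives
\begin{equation}\label{eq:tangent}
T_hHQ_d=\sum_{i=1}^{\ell}\chi\bigl(\PP^1,E_i^\vee\otimes(E_{i+1}-E_i)\bigr)
\end{equation}
as virtual representations of the stabilizer of $h$.

\subsection{Localization and resolution of singularities}

Let $\TT=T\times\C^*$, let $q$ be the standard character of the second factor,
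and let $\FF=\mathbb{Q}(\Lambda_1,\dots,\Lambda_n,q)$ be the fraction field of the
representation ring of $\TT$. We expand elements of $\FF$ as Laurent series in
$q$. Let $Y$ be a quasiprojective variety with a $\TT$-action.

\begin{itemize}
\item[(C)] Every class in the Grothendieck group of equivariant coherent sheaves
on $Y$, tensored with $\FF$, is pushed forward from the fixed locus $Y^\TT$
\cite[Th\'eor\`eme 2.1]{Th}.
\item[(D)] $Y$ has an equivariant projective resolution of singularities
\cite[Chapter 3]{Ko}. If $Y$ has at worst finite quotient singularities, then
$R\alpha_*\OO_W=\OO_Y$ for every proper birational morphism $\alpha:W\to Y$ with
$W$ smooth \cite[Theorem 5.10 and Proposition 5.15]{KM}.
\end{itemize}

\section{The J-function and based maps}

Fix $d\ne0$, and let $x\in X$ be the flag whose $i$th member is
$\langle e_1,\dots,e_{m_i}\rangle$. Let $B$ be the space of maps $g:\PP^1\to X$ of
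degree $d$ with $g(\infty)=x$. Let $\C^*$ act on $\PP^1$ so that the coordinate
function $z$ has character $q$. Then $\TT$ acts on $B$ and on $HQ_d$.

\subsection{Two partial compactifications}\label{sec:two}

On the open subset of $HQ_d$ where all $F_i$ are locally free at $\infty$, taking
fibers at $\infty$ gives a map to $X$. Let $H$ be its fiber over $x$, the
\emph{based hyperquot scheme}. Similarly let
$\MM=\ev^{-1}(x)\subset\Mbar_{0,1}(X,d)$. A unipotent subgroup of $GL(V)$ acts
simply transitively on a neighborhood of $x$, so over this neighborhood both maps
to $X$ are projections from a product. Thus $H$ and $\MM$ are smooth and
irreducible, maps with smooth domain are dense in $\MM$, and the restriction of
\eqref{eq:J} to $x$ can be computed on $\MM$. The variety $H$ contains $B$ as an
open subset.

Let $\pi$ be the universal curve over $\MM$, with marked section $p$, and put
$\EE=\pi_*\OO(p)$. The curves have genus zero, so $\EE$ is a vector bundle whose
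formation commutes with base change, and there is an exact sequence
\begin{equation}\label{eq:E}
0\to\OO\to\EE\to L^{-1}\to0 .
\end{equation}
Let $\NN$ be the total space of $\EE$. Its points are tuples $(C,p,f,\varphi)$,
where $(C,p,f)\in\MM$ and $\varphi$ is a function on $C$ with at most a simple
pole at $p$. Let $s\in\C^*$ act by $\varphi\mapsto s^{-1}\varphi$, so that
fiberwise linear functions on $\NN$ have weight $q$. Let $N$ be the coarse space
of $\NN$. It is affine over the coarse space $M$ of $\MM$, and so it is a
quasiprojective variety with finite quotient singularities.

\begin{lem}\label{lem:bundle}
The variety $N$ contains $B$ as a dense open subset, compatibly with the actions
of $\TT$. The equivariant Euler characteristic of any equivariant coherent sheaf
on $N$ is a well-defined element of $\Z[\Lambda^{\pm1}]((q))$, and
\[
\chi(N,\OO_N)=J_d|_x .
\]
\end{lem}

\begin{proof}
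On the dense open substack where $C$ is smooth and $\varphi$ is nonconstant,
$\varphi$ is an isomorphism $(C,p)\to(\PP^1,\infty)$. The assignment
$g=f\circ\varphi^{-1}$ identifies this substack equivariantly with $B$.

An equivariant coherent sheaf on $N$ gives a finitely generated graded module
over the sheaf of algebras on $M$ obtained by pushing forward
$\bigoplus_{k\ge0}\Sym^k\EE^\vee$. Its graded pieces are coherent sheaves on the
projective variety $M$, and they vanish in sufficiently negative degrees. So its
Euler characteristic is defined. Pushforward from $\MM$ to $M$ is exact, and
$\EE^\vee=1+L$ in K-theory by \eqref{eq:E}. Therefore
\[
\chi(N,\OO_N)=\sum_{k\ge0}q^k\chi(\MM,\Sym^k\EE^\vee)
=\chi\Bigl(\MM,\frac1{(1-q)(1-qL)}\Bigr)=J_d|_x.\qedhere
\]
\end{proof}

\subsection{A lemma on limits}

Put $R=\C[[t]]$ and $K=\C((t))$. An \emph{arc} is a $K$-point of $B$. It
\emph{converges} in a variety containing $B$ if it extends to an $R$-point of
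that variety. Convergence is unaffected by a substitution $t\mapsto t^k$. An arc
is a map $g:\PP^1_K\to X$, which we also regard as a rational map on the surface
$\PP^1_R$. Let $o\in\PP^1_R$ be the point $z=\infty$, $t=0$. If $g$ is regular at
$o$ then $g(o)=x$, because $g$ equals $x$ along $z=\infty$.

\begin{lem}\label{lem:limits}
For an arc $g$, the following are equivalent:
\begin{itemize}
\item[(a)] $g$ converges in $H$;
\item[(b)] $g$ is regular at $o$;
\item[(c)] $g$ converges in $N$.
\end{itemize}
\end{lem}

\begin{proof}
(a)$\Leftrightarrow$(b). Since $HQ_d$ is projective, the bundles $g^*S_i$ on
$\PP^1_K$ extend to subsheaves $E_i\subset V\otimes\OO_{\PP^1_R}$ with $R$-flat
quotients. If the special fiber lies in $H$, these quotients are locally free at
$o$, and they define $g$ there. Conversely, suppose that $g$ is regular near $o$.
There $E_i$ and $g^*S_i$ agree after inverting $t$, and both have quotients
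without $t$-torsion. So they are equal near $o$, and the special fiber lies in
$H$.

(b)$\Leftrightarrow$(c). By the first part, (b) too is unaffected by
substitutions. We may therefore assume that $(\PP^1_K,\infty,g)$ extends to a
stable map $(C,p,f)$ over $R$. Let $C'$ be the component of the special fiber
$C_0$ that meets $p$, and call the trees attached to $C'$ \emph{tails}. By
\eqref{eq:E}, the $R$-module $H^0(C,\OO(p))$ has a basis $1,w$. The resulting
morphism $w:C\to\PP^1_R$ maps $C'$ isomorphically onto the special fiber and
contracts the tails to distinct finite points. It is an isomorphism over a
neighborhood of $w=\infty$. On the generic fiber we can write
\[
z=aw+b,\qquad a,b\in K,\quad a\neq0 .
\]
The coefficients $a,b$ are the fiber coordinates of the arc in $\NN$. The map
$\NN\to N$ is proper and stable limits are unique, so (c) holds if and only if
$a,b\in R$.

Suppose $a,b\in R$. Then $1/w=az^{-1}/(1-bz^{-1})$ is regular at $o$ and vanishes
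there. Since $f$ is a regular function of $(t,1/w)$ near the marked point of
$C_0$, the map $g$ is regular at $o$.

Now suppose that $g$ is regular at $o$, but that $a,b$ are not both in $R$. Write
$z=(a'w+b')/t^k$, where $k>0$ and $a',b'\in R$ are not both divisible by $t$. On
$C_0$, the section $a'w+b'$ of $\OO(p)$ vanishes along a single fiber of $w$. At
every other point of $C_0$ the rational map $z:C\dashrightarrow\PP^1_R$ is
regular with value $o$, so $f=g\circ z$ takes the value $x$. Thus $f$ contracts
$C'$ and all tails with at most one exception. But $f$ cannot contract a tail,
because a tail has a component with only one special point. So there is at most
one tail, and $C'$ is a contracted component with at most two special points.
This contradicts stability.
\end{proof}

\subsection{A fixed point formula}

An \emph{array} of degree $d$ is a collection $D=(d_{ij})$ of nonnegative
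integers, indexed by $1\le i\le\ell$ and $1\le j\le m_i$, with
$\sum_jd_{ij}=d_i$. We set $d_{\ell+1,j}=0$ for $1\le j\le n$, and call $D$
\emph{nested} if $d_{ij}\ge d_{i+1,j}$ for all $i\le\ell$ and $j\le m_i$.

A $\TT$-invariant subsheaf of $V\otimes\OO_{\PP^1}$ is a direct sum of
$\C^*$-invariant subsheaves of the $\OO e_j$. In view of the condition at
$\infty$, the fixed points of $H$ are therefore the flags $h_D$ given by
\begin{equation}\label{eq:fixed}
E_i=\bigoplus_{j\le m_i}\OO(-d_{ij}[0])\,e_j ,
\end{equation}
one for each nested array $D$ of degree $d$. In particular $H^\TT$ is finite.

\begin{prop}\label{prop:sum}
We have $\displaystyle J_d|_x=\sum_{h\in H^\TT}\frac{1}{\lambda_{-1}(T_h^\vee H)}$.
\end{prop}

\begin{proof}
Choose projective closures $\overline N$ of $N$ and $\overline H$ of $H$, and let
$\overline\Gamma$ be the closure of the diagonal copy of $B$ in
$\overline N\times\overline H$. Every closed point of $\overline\Gamma$ is the
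limit of an arc. By Lemma \ref{lem:limits}, its first coordinate lies in $N$
exactly when its second lies in $H$. So
$\Gamma=\overline\Gamma\cap(N\times H)$ is proper over both $N$ and $H$. It is
$\TT$-invariant, being the closure of $B$ in $N\times H$. An equivariant
resolution $W$ of $\Gamma$ gives proper birational morphisms
\[
N\xleftarrow{\ \alpha\ }W\xrightarrow{\ \beta\ }H .
\]
By (D), $R\alpha_*\OO_W=\OO_N$ and $R\beta_*\OO_W=\OO_H$. By
Lemma \ref{lem:bundle} and the properness of $\alpha$, the Euler characteristic
is defined on the equivariant K-group of $W$, and $\chi(W,\OO_W)=J_d|_x$. We
extend $\chi$ linearly over $\FF$.

The fixed locus of $W$ lies over $H^\TT$. By (C), we can write
$[\OO_W]=\sum_{h\in H^\TT}\gamma_h$, where $\gamma_h$ is pushed forward from the
proper scheme $\beta^{-1}(h)$. Put $c_h=\chi(\gamma_h)\in\FF$. Applying $\chi$ and
$\beta_*$ gives
\[
J_d|_x=\sum_hc_h,\qquad [\OO_H]=\sum_hc_h[\OO_h].
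\]
Restrict the second identity to the smooth point $h$. The Koszul resolution of
$\OO_h$ gives $1=c_h\,\lambda_{-1}(T_h^\vee H)$.
\end{proof}

\section{The J-function of flag varieties of type A}

\subsection{The formula}

For an integer $c$, put
\[
(u)_c=\frac{\prod_{m=-\infty}^{c}(1-uq^m)}{\prod_{m=-\infty}^{0}(1-uq^m)}
=\begin{cases}
\prod_{m=1}^{c}(1-uq^m),&c\ge0,\\[2pt]
\prod_{m=c+1}^{0}(1-uq^m)^{-1},&c<0.
\end{cases}
\]
Let $P_{i1},\dots,P_{im_i}$ be the K-theoretic Chern roots of $S_i$, with
$P_{\ell+1,k}=\Lambda_k$.

\begin{thm}\label{thm:main}
For every partial flag variety $X$ of type A and every degree $d$, we have
$J_d=\sum_DI_D$, where $D$ runs over all arrays of degree $d$ and
\begin{equation}\label{eq:main}
I_D=\prod_{i=1}^{\ell}
\frac{\displaystyle\prod_{1\le j\neq k\le m_i}(P_{ij}/P_{ik})_{d_{ij}-d_{ik}}}
{\displaystyle\prod_{j=1}^{m_i}\prod_{k=1}^{m_{i+1}}
(P_{ij}/P_{i+1,k})_{d_{ij}-d_{i+1,k}}} .
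\end{equation}
This holds in $K_T(X)[[q]]$, and in $K(X)[[q]]$ after setting $\Lambda_k=1$.
\end{thm}

\begin{proof}
The case $d=0$ is trivial. We first check that the sum defines a class on $X$.
For all $c\in\Z$,
\begin{equation}\label{eq:pair}
(u)_c\,(u^{-1})_{-c}=(-u)^c\,q^{c(c-1)/2}\,\frac{1-uq^c}{1-u}.
\end{equation}
For $c\ge0$ this follows from $1-u^{-1}q^{-m}=-u^{-1}q^{-m}(1-uq^m)$, and both
sides are invariant under $(u,c)\mapsto(u^{-1},-c)$. Treat the $P_{ij}$ as
indeterminates, and let $\Delta=\prod_{i\le\ell}\prod_{j<k}(P_{ij}-P_{ik})$. By
\eqref{eq:pair}, each $\Delta I_D$ lies in $\Z[P^{\pm1},\Lambda^{\pm1}]((q))$. The
sum $\sum_DI_D$ is symmetric in $P_{i1},\dots,P_{im_i}$ for each $i$. So the
coefficients of $\Delta\sum_DI_D$ are alternating, and hence divisible by
$\Delta$. The coefficients of $\sum_DI_D$ are thus symmetric Laurent polynomials
in the Chern roots, and they define classes in $K_T(X)$.

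Restriction to the $T$-fixed points is injective on $K_T(X)$. Every fixed point
becomes $x$ after reordering the basis of $V$, so it suffices to compare the two
sides at $x$. There $P_{ij}=\Lambda_j$. This substitution does not annihilate
$\Delta$, so it can be made term by term. If $D$ is not nested, say
$c=d_{ij}-d_{i+1,j}<0$, then $1/(P_{ij}/P_{i+1,j})_c$ contains the factor
$1-P_{ij}/P_{i+1,j}$, and $I_D|_x=0$. By Proposition \ref{prop:sum}, it remains to
show that $I_D|_x=1/\lambda_{-1}(T_h^\vee H)$ when $D$ is nested and $h=h_D$.

By section \ref{sec:two}, $T_hH=T_hHQ_d-T_xX$. Moreover $T_xX$ is the fiber of
$\sum_iE_i^\vee\otimes(E_{i+1}-E_i)$ at $\infty$. So \eqref{eq:tangent} gives
\begin{equation}\label{eq:TH}
T_hH=\sum_{i=1}^{\ell}
\Bigl(\chi\bigl(E_i^\vee\otimes E_{i+1}(-[\infty])\bigr)
-\chi\bigl(E_i^\vee\otimes E_i(-[\infty])\bigr)\Bigr).
\end{equation}
By \eqref{eq:fixed}, the bundles here split into line bundles
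$u^{-1}\otimes\OO(c[0]-[\infty])$ with $u=\Lambda_j/\Lambda_k$. In the first term
$c=d_{ij}-d_{i+1,k}$, and in the second $c=d_{ij}-d_{ik}$. The Euler
characteristic of $\OO(c[0]-[\infty])$ is zero for $c=0$, and passing from $c-1$
to $c$ adds the character $q^{-c}$ of $z^{-c}$. Hence
\[
\chi\bigl(u^{-1}\otimes\OO(c[0]-[\infty])\bigr)^\vee=
\begin{cases}
\sum_{m=1}^{c}uq^m,&c\ge0,\\[2pt]
-\sum_{m=c+1}^{0}uq^m,&c<0.
\end{cases}
\]
The trivial character could occur only if $j=k$ and $c<0$, which is impossible
for nested $D$. So $\lambda_{-1}$ of this virtual character is defined and equals
$(u)_c$. In $1/\lambda_{-1}(T_h^\vee H)$, the first term of \eqref{eq:TH}
therefore gives the denominator of \eqref{eq:main}, and the second gives the
numerator.
\end{proof}

\subsection{Application: the Grassmannian}

Take $\ell=1$ and $m_1=r$, and let $P_1,\dots,P_r$ be the Chern roots of the
tautological bundle. Apply \eqref{eq:pair} to each pair of indices. Since
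$\sum_{j<i}(a_i-a_j)\equiv(r-1)\sum_ia_i \pmod 2$, we obtain the following.

\begin{cor}\label{cor:gr}
For the Grassmannian $Gr(r,n)$,
\[
J_d=(-1)^{(r-1)d}\sum_{\substack{a_1+\dots+a_r=d\\ a_i\ge0}}
\frac{\displaystyle\prod_{j<i}(P_i/P_j)^{a_i-a_j}\,q^{\binom{a_i-a_j}{2}}\,
\frac{1-q^{a_i-a_j}P_i/P_j}{1-P_i/P_j}}
{\displaystyle\prod_{i=1}^{r}\prod_{k=1}^{n}\prod_{m=1}^{a_i}(1-q^mP_i/\Lambda_k)} .
\]
\end{cor}

This agrees with the formula of \cite{GY}.

\subsection{Comparison with the printed statement}\label{sec:printed}

The classes $\mathcal{L}_{i,j}^\vee$ of \cite{Ta} are our $P_{ij}$. With
$\Lambda_k=1$, the formula of \cite[Theorem 2]{Ta} differs from \eqref{eq:main} in
two ways. It has the extra sign $\prod_i(-1)^{(m_i-1)d_i}$, and it has
$d_{ik}-d_{ij}$ in place of $d_{ij}-d_{ik}$ in the numerator.

Both changes must be undone, as one sees for $X=Gr(2,3)\cong\PP^2$ and $d=1$.
Here $\ev$ is a $\PP^1$-bundle and $L$ has degree one on its fibers. So, directly
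from \eqref{eq:J}, the rank of $J_1$ is
\[
\frac1{1-q}\sum_{k\ge0}(k+1)q^k=1+3q+O(q^2).
\]
The printed formula gives
\[
-\frac{1-qP_2/P_1}{(1-P_1/P_2)(1-qP_1)^3}
-\frac{1-qP_1/P_2}{(1-P_2/P_1)(1-qP_2)^3}
=-1+q\Bigl(\frac{P_1}{P_2}+1+\frac{P_2}{P_1}\Bigr)+O(q^2),
\]
which has rank $-1+3q+O(q^2)$. Removing only the sign gives $1-3q+O(q^2)$, and
correcting only the indices gives $-1-3q+O(q^2)$. Likewise, the Grassmannian
formula of \cite[Theorem 1]{Ta} is Corollary \ref{cor:gr} with the monomials
$(P_i/P_j)^{a_i-a_j}q^{\binom{a_i-a_j}{2}}$ missing.

\section{Directions for further research}

Lemma \ref{lem:bundle} and the argument comparing (b) with (c) in
Lemma \ref{lem:limits} do not depend on the type of the flag variety. Type A
enters only through the hyperquot scheme. For another homogeneous space $G/P$,
the same method would compute the J-function from any smooth equivariant partial
compactification of the space of based maps that has finitely many fixed points,
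and in which the convergent arcs are those regular at $o$. It would be
interesting to find explicit spaces of this kind in types B, C and D.

\end{document}
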